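\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\commu}{\,|\,}
\newcommand{\mult}{\,\&\,}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Define}[1]{\textbf{#1}}

\begin{document}

\title{Exact and Approximate Commutativity in Jordan Algebras}
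\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van de Wetering showed that two operator commuting elements of a JB-algebra generate a subalgebra of mutually operator commuting elements. We prove that this holds in every semisimple Jordan--Banach algebra, and so for arbitrary elements of a JB$^*$-algebra. In a nondegenerate Jordan algebra with no norm, the only obstruction is a single central element. For JB-algebras we turn the theorem into sharp inequalities. One of these is $\norm{[Q_a,Q_b]}\le 8\norm{a*b}\,\norm{[T_a,T_b]}$, which proves a conjecture of Schwarz. We also show that if $0\le a,b\le 1$ and $\norm{Q_ab^2-Q_ba^2}=\eps$, then $\norm{[T_a,T_b]}^2\le\eps\log(1+1/\eps)$, and that the logarithm is needed.
\end{abstract}

\section{Introduction}

Let $(E,*,1)$ be a Jordan algebra over a field of characteristic other than $2$, with product operators $T_ax=a*x$ and quadratic operators $Q_a=2T_a^2-T_{a^2}$. As the product is itself commutative, one has to choose what it should mean for $a,b\in E$ to commute. There are several candidates.
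\begin{enumerate}[label=\alph*)]
\item $a$ and $b$ \Define{operator commute}: $T_aT_b=T_bT_a$.
\item The subalgebra generated by $a$ and $b$ is associative.
\item Any two elements of this subalgebra operator commute in $E$.
\item Each of $a,a^2$ operator commutes with each of $b,b^2$.
\end{enumerate}
Condition c) implies the others, but in general neither a) nor b) implies c)~\cite[Remark 2.5.2]{HOS}. The algebraic study of these conditions goes back to Jacobson~\cite{Jac52} and Harris~\cite{Harris}. Van de Wetering~\cite{vdW} proved that all four agree in a JB-algebra, and that they agree with $Q_ab^2=Q_ba^2$ when $a$ or $b$ is positive.

Roelands and Tiersma~\cite[Section 4]{RT} have since passed from pairs to arbitrary operator commuting subsets of a JB-algebra. Escolano, Peralta and Villena~\cite[Proposition 1.2]{EPV} treated non-self-adjoint elements of a JB$^*$-algebra, provided that the JB$^*$-subalgebra they generate embeds in a C$^*$-algebra. That subalgebra has four self-adjoint generators, so it can be exceptional. Our first theorem needs no order, involution or embedding. It is phrased in terms of
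\[\kappa(a,b):=2a*Q_ba-Q_ab^2-Q_ba^2,\]
which in a special Jordan algebra is $(ab-ba)^2$.

\begin{thmA}
Let $a$ and $b$ be elements of a Jordan algebra $E$.
\begin{enumerate}[label=(\roman*)]
\item If $E$ is nondegenerate and a) holds, then $\kappa(a,b)$ is central, and each of b), c), d) is equivalent to $\kappa(a,b)=0$.
\item If $E$ is a semisimple real or complex Jordan--Banach algebra, then a), c) and d) are equivalent.
\item If $E$ has no nonzero nilpotent elements and the characteristic is not $3$, then b), c), d) and $\kappa(a,b)=0$ are equivalent.
\end{enumerate}
\end{thmA}

A JB-algebra falls under both (ii) and (iii), which recovers the equivalence of a)--d) in~\cite{vdW}. We show by examples that the assumptions of nondegeneracy and semisimplicity, and both assumptions in (iii), cannot be dropped.

A second question is whether the theorem of~\cite{vdW} is stable. Motivated by scattering theory, Schwarz~\cite{Schwarz} conjectured that in a JB-algebra $Q_a$ and $Q_b$ commute asymptotically whenever $T_a$ and $T_b$ do, and noted that the methods of~\cite{vdW} do not give this. He also bounded $\norm{[Q_a,Q_b]}$ by a multiple of $\norm{a*b}^{1/2}$ on bounded sets. Part (iii) of our second theorem proves the conjecture and removes the square root.

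\begin{thmB}
Let $a$ and $b$ be elements of a JB-algebra, and let $m,n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item $\frac14\norm{\kappa(a,b)}^{1/2}\le\norm{[T_a,T_b]}\le\frac12\norm{\kappa(a,b)}^{1/2}$.
\item $\norm{[T_{a^m},T_{b^n}]}\le 2mn\,\norm a^{m-1}\norm b^{n-1}\,\norm{[T_a,T_b]}$.
\item $\norm{[Q_a,Q_b]}\le 8\,\norm{a*b}\,\norm{[T_a,T_b]}$.
\item If $a$ or $b$ is positive and $\eps=\norm{Q_ab^2-Q_ba^2}$, then
\[\norm{[T_a,T_b]}^2\le\eps\log\bigl(1+\norm a^2\norm b^2/\eps\bigr),\]
where the right-hand side is read as $0$ when $\eps=0$.
\end{enumerate}
The constants in (i) and (iii) are optimal, as is the one in (ii) when $mn$ is even. The bound in (iv) is optimal as $\eps\to0$, up to a constant factor.
\end{thmB}

We prove Theorem A by using Zel'manov's structure theory to reduce to special algebras and the Albert algebra. This strategy comes from the work of Anquela, Cort\'es and Petersson~\cite{ACP} and of Shestakov~\cite{She} on the relation $a*b=0$. Theorem B starts from a quartic equation for $[T_a,T_b]$ whose coefficients depend only on $\kappa(a,b)$. We end with applications to asymptotic commutativity and to the sequential product.

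\section{Preliminaries}

All Jordan algebras are unital and defined over a field $\F$ of characteristic other than $2$. For an associative algebra $R$ we write $R^+$ for $R$ with the product $x*y=\frac12(xy+yx)$. A Jordan algebra is \Define{special} if it embeds in some $R^+$.

\subsection{Operator commutativity}

\begin{definition}
Let $E$ be a Jordan algebra and $a,b\in E$. We put $D_{a,b}:=[T_a,T_b]$ and write $a\commu b$ when $D_{a,b}=0$. The \Define{commutant} of $S\subseteq E$ is the subspace $S':=\{x\in E: x\commu s\text{ for all }s\in S\}$, and the elements of $E'$ are \Define{central}. We write $J(a,b)$ for the subalgebra generated by $a$, $b$ and $1$.
\end{definition}

Each $D_{a,b}$ is a derivation~\cite{Jac68}, and it vanishes on central elements. In $R^+$, with $k=ab-ba$ and $s=a*b$, expanding the products gives
\begin{equation}\label{eq:special}
D_{a,b}x=\tfrac14[k,x],\qquad \kappa(a,b)=k^2,\qquad [Q_a,Q_b]x=kxs-sxk .
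\end{equation}
In particular $\kappa(a,b)=0$ whenever $J(a,b)$ is associative.

\begin{lemma}\label{lem:identities}
Let $a,b$ be elements of a Jordan algebra, $D=D_{a,b}$ and $\kappa=\kappa(a,b)$. Then
\begin{gather}
\kappa=4\,b*(Da)-2D_{a,b^2}\,a,\label{eq:kappa}\\
[D,T_\kappa]=0,\qquad (T_\kappa-8D^2)^2=Q_\kappa.\label{eq:quartic}
\end{gather}
\end{lemma}
\begin{proof}
By Macdonald's theorem~\cite{HOS,Jac68}, an identity in three variables that has degree at most one in one of them holds in all Jordan algebras once it holds in the special ones. So we may work in $R^+$. There $4D_{a,b^2}a=[kb+bk,a]=2b*[k,a]-2k^2$, which is~\eqref{eq:kappa}. The operators $D$ and $T_\kappa$ are polynomials in left and right multiplication by $k$, so they commute. Finally $16D^2x=k^2x-2kxk+xk^2$, so $T_\kappa-8D^2$ is the map $x\mapsto kxk$. Its square is $Q_\kappa$.
\end{proof}

\subsection{Nondegenerate Jordan algebras}

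A Jordan algebra is \Define{nondegenerate} if $Q_x=0$ implies $x=0$. Since $Q_x1=x^2$, this holds whenever there are no nonzero nilpotent elements.

\begin{theorem}[Zel'manov~\cite{Zel83,Zel84}]\label{thm:zelmanov}
A nondegenerate Jordan algebra is a subdirect product of prime nondegenerate ones. A prime nondegenerate Jordan algebra is either special, or is contained in an Albert algebra over an extension field $K$ and spans it over $K$.
\end{theorem}

By extending scalars we may take $K$ to be algebraically closed. The Albert algebra is then the $27$-dimensional algebra of Hermitian $3\times3$ matrices over the octonions of $K$. We need the following standard facts about it~\cite[Chapter IX]{Jac68}.
\begin{enumerate}[label=(A\arabic*)]
\item Every $x$ satisfies $x^3-t_1(x)x^2+t_2(x)x-t_3(x)1=0$, where $t_j$ is a form of degree $j$.
\item The bilinear form $t_1(x*y)$ is nondegenerate, and every $T_x$ is self-adjoint for it.
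\item If $e$ is a primitive idempotent, then $\ker T_e$ has dimension $10$, and its elements satisfy $x^2-t_1(x)x+q(x)(1-e)=0$ for a nondegenerate quadratic form $q$ on $\ker T_e$.
\item The primitive idempotents span the algebra. Indeed, the $e_{ii}$ and the matrices $\frac12(e_{ii}+e_{jj}+ue_{ij}+\bar ue_{ji})$ with $i\neq j$ and $u\bar u=1$ already do.
\end{enumerate}

\subsection{Jordan--Banach algebras and JB-algebras}

A \Define{Jordan--Banach algebra} is a real or complex Jordan algebra with a complete norm satisfying $\norm{x*y}\le\norm x\norm y$. Its \Define{radical} is the largest ideal $I$ such that $1-x$ is invertible for all $x\in I$, and the algebra is \Define{semisimple} if the radical is zero. The radical contains every $x$ with $Q_x=0$, so semisimple algebras are nondegenerate~\cite{McC69,McC04}. For an element or a bounded operator $x$ we write $r(x)=\lim_n\norm{x^n}^{1/n}$.

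A \Define{JB-algebra} is a real Jordan--Banach algebra in which $\norm x^2=\norm{x^2}\le\norm{x^2+y^2}$. JB-algebras and their complexifications, the JB$^*$-algebras, are semisimple. We use the following facts from~\cite{HOS} freely. Homomorphisms of JB-algebras are contractive, injective ones are isometric, and surjective ones map the unit ball onto the unit ball. The operator $Q_x$ is positive, so $\norm{Q_x}=\norm x^2$. We write $C(a)$ for the closed subalgebra generated by $a$ and $1$.

\begin{theorem}[{Shirshov--Cohn for JB-algebras~\cite[Theorem 7.2.5]{HOS}}]\label{thm:SC}
If $a,b$ are elements of a JB-algebra, then the closure of $J(a,b)$ embeds isometrically and unitally in $B(H)_\sa$ for some complex Hilbert space $H$.
\end{theorem}

We put $\gamma(a,b):=\norm{\kappa(a,b)}^{1/2}$. In any such embedding $ab-ba$ is skew-adjoint, so that $\gamma(a,b)=\norm{ab-ba}$.

\begin{theorem}[Alfsen--Shultz--St{\o}rmer~\cite{ASS}]\label{thm:ASS}
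Every JB-algebra has a separating family of homomorphisms $\pi$, each of which maps either into some $B(H)_\sa$ or onto the real Albert algebra $M_3(\OO)_\sa$. For such a family $\norm x=\sup_\pi\norm{\pi(x)}$.
\end{theorem}

\begin{theorem}[Sinclair~\cite{Sinclair}]\label{thm:sinclair}
If $S$ is a bounded operator on a Banach space and $e^{tS}$ is an isometry for every real $t$, then $\norm S=r(S)$.
\end{theorem}

This is usually stated for complex spaces. The real case follows by complexifying with the norm $\norm{x+iy}=\sup_\theta\norm{x\cos\theta-y\sin\theta}$, which preserves the norms of real operators.

\section{Main results}

Sections~\ref{sec:exact} and~\ref{sec:examples} prove Theorem A and discuss its hypotheses. Theorem B is proved in Sections~\ref{sec:product}--\ref{sec:positive}.

\subsection{Exact commutativity}\label{sec:exact}

We begin with the two cases of Theorem~\ref{thm:zelmanov}. Commutants in special algebras and in finite-dimensional simple algebras were studied by Harris~\cite{Harris}, and the next two lemmas are close to his results. We prove the precise statements that we need.

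\begin{lemma}\label{lem:special}
Let $E$ be special and nondegenerate, and let $a\commu b$. Then $\kappa(a,b)$ is central. If it is zero, then all elements of $J(a,b)$ operator commute.
\end{lemma}
\begin{proof}
Let $E\subseteq R^+$, where $R$ is generated by $E$. After dividing by an ideal that is maximal among those meeting $E$ trivially, we may assume that every nonzero ideal of $R$ meets $E$ nontrivially. By~\eqref{eq:special}, $k=ab-ba$ commutes with $E$, so it lies in the centre of $R$. Hence $\kappa(a,b)=k^2$ is central in $E$.

If $k^2=0$, then the ideal $I$ generated by $k$ has $I^2=0$. For $x\in I\cap E$ and $y\in E$ we get $Q_xy=xyx=0$, so $x=0$. Therefore $I=0$ and $ab=ba$. Now all elements of $J(a,b)$ commute in $R$, so they operator commute.
\end{proof}

\begin{lemma}\label{lem:albert}
In the Albert algebra over an algebraically closed field, $a\commu b$ implies $a^2\commu b$.
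\end{lemma}
\begin{proof}
Linearizing (A1) at $a$ shows that the operator
\[P:=T_{a^2}+2T_a^2-2t_1(a)T_a+t_2(a)\,\id\]
has range in the span of $1,a,a^2$. Since $T_b$ commutes with $T_a$, the derivation $\partial:=D_{a^2,b}$ equals $[P,T_b]$. Its range therefore lies in
\[V=\operatorname{span}\{1,\ a,\ a^2,\ b,\ a*b,\ a^2*b\}.\]
By (A2), $\partial$ is skew for a nondegenerate symmetric form, so its rank is even. If the rank were $6$, the range would be $V$, and $\partial x=1$ for some $x$. Then $\id=T_{\partial x}=[\partial,T_x]$ would have rank at most $12$, which is absurd. So $\ker\partial$ is a unital subalgebra of codimension at most $4$.

Let $e$ be a primitive idempotent. The space $\ker\partial\cap\ker T_e$ has dimension at least $6$. A nondegenerate quadratic form in $10$ variables cannot vanish on such a space, so it contains an $x$ with $q(x)\ne0$. By (A3), $1-e$ is a linear combination of $x$ and $x^2$, so $\partial e=0$. By (A4) we conclude that $\partial=0$.
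\end{proof}

\begin{theorem}\label{thm:nondegenerate}
Let $E$ be nondegenerate and let $a\commu b$. Then $\kappa(a,b)$ is central, and conditions b), c), d) of the introduction are equivalent to each other, to $a\commu b^2$, and to $\kappa(a,b)=0$.
\end{theorem}
\begin{proof}
Condition c) implies b), which implies $\kappa(a,b)=0$. Also c) implies d), which implies $a\commu b^2$, which implies $\kappa(a,b)=0$ by~\eqref{eq:kappa}. It remains to show that $\kappa(a,b)$ is central, and that c) holds when it vanishes.

The hypotheses on $a,b$ pass to quotients, and the conclusions can be checked in the factors of a subdirect product. By Theorem~\ref{thm:zelmanov} and Lemma~\ref{lem:special} we may thus assume that $E$ spans an Albert algebra over an algebraically closed field. By linearity $a\commu b$ in this larger algebra. There, by Lemma~\ref{lem:albert}, every commutant is closed under squaring and so is a subalgebra. As $1,a,b\in\{a,b\}'$, we get $J(a,b)\subseteq\{a,b\}'$. For $x\in J(a,b)$ this says that $a,b\in\{x\}'$, whence $J(a,b)\subseteq\{x\}'$. So c) holds in this case, and $\kappa(a,b)=0$.
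\end{proof}

\begin{corollary}
In a nondegenerate Jordan algebra the commutant of any subalgebra $S$ is a subalgebra.
\end{corollary}
\begin{proof}
If $a\in S'$ and $b\in S$, then $a\commu b$ and $a\commu b^2$, and hence $a^2\commu b$.
\end{proof}

In the presence of a norm, the obstruction is removed by the argument of Kleinecke~\cite{Kleinecke} and Shirokov~\cite{Shirokov}. Their theorem plays the same role for C$^*$-algebras in~\cite{EPV}.

\begin{theorem}\label{thm:banach}
In a semisimple Jordan--Banach algebra $E$, conditions a), c) and d) are equivalent. The commutant of every subset is a closed subalgebra, and every set of mutually operator commuting elements generates a closed subalgebra of mutually operator commuting elements.
\end{theorem}
\begin{proof}
Suppose $a\commu b$, so that $\kappa=\kappa(a,b)$ is central by Theorem~\ref{thm:nondegenerate}. The bounded derivation $\partial=-2D_{a,b^2}$ satisfies $\partial\kappa=0$, and $\partial a=\kappa$ by~\eqref{eq:kappa}. Hence $\partial(\kappa^j*a^m)=m\,\kappa^{j+1}*a^{m-1}$, and $\partial^n(a^n)=n!\,\kappa^n$. This gives
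\[\norm{\kappa^n}\le\norm\partial^n\norm a^n/n!,\]
so $r(\kappa)=0$. By centrality $\kappa*E$ is an ideal and $(\kappa*x)^n=\kappa^n*x^n$. Every $y$ in this ideal therefore has $r(y)=0$, and $\sum_{n\ge0}y^n$ is an inverse of $1-y$. Semisimplicity forces $\kappa=0$, and Theorem~\ref{thm:nondegenerate} gives c). Clearly c) implies d), and d) implies a).

In particular every commutant is closed under squaring, and it is norm closed by continuity of the product. If $S\subseteq S'$, then the closed subalgebra $B$ generated by $S$ lies in $S'$. So $S\subseteq B'$, and hence $B\subseteq B'$.
\end{proof}

\begin{theorem}\label{thm:reduced}
Suppose that $E$ has no nonzero nilpotent elements and that the characteristic is not $3$. Then b), c), d) and $\kappa(a,b)=0$ are equivalent. In particular, the elements of any associative subalgebra operator commute in $E$.
\end{theorem}
\begin{proof}
Each of b), c), d) implies $\kappa(a,b)=0$, using~\eqref{eq:kappa} in the case of d). Conversely, let $\kappa(a,b)=0$ and $D=D_{a,b}$. By~\eqref{eq:quartic} we have $D^4=0$. If $D^n=0$ for some $n\ge2$, the Leibniz rule gives
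\[0=D^n(x*D^{n-2}x)=n\,(D^{n-1}x)^2\qquad(x\in E).\]
Applying this with $n=4,3,2$ in turn gives $D=0$. Now Theorem~\ref{thm:nondegenerate} applies.
\end{proof}

This completes the proof of Theorem A.

\subsection{The hypotheses are needed}\label{sec:examples}

\begin{example}[Nondegeneracy]\label{ex:grassmann}
Let $\Lambda$ be the exterior algebra on two generators $u,v$. In $M_2(\Lambda)^+$ take $a=u1+e_{11}$ and $b=v1$. Then $k=2uv1$ is central and $k^2=b^2=0$. So $a\commu b$, $a\commu b^2$ and $\kappa(a,b)=0$. But $[a^2,b]=4uv\,e_{11}$ is not central, so $a^2$ and $b$ do not operator commute.
\end{example}

\begin{remark}
It is asked in~\cite[Section 2.1]{vdW} whether $a\commu b$ and $a\commu b^2$ suffice for c). By Theorem~\ref{thm:nondegenerate} and Example~\ref{ex:grassmann}, they do in nondegenerate algebras but not in general.
\end{remark}

\begin{example}[Semisimplicity]
Let $R$ be the real associative algebra generated by $a,b$ subject to $ab-ba$ being central. This is the enveloping algebra of the Heisenberg Lie algebra, so it has no zero divisors and $ab\neq ba$. Grade it by word length, and give each component the quotient of the $\ell^1$-norm on words. The $\ell^1$-sum $\hat R$ of the components is a Banach algebra, and comparing terms of lowest degree shows that it has no zero divisors. So $\hat R^+$ is a Jordan--Banach algebra without nilpotents in which $a\commu b$ and $\kappa(a,b)\ne0$. Thus a) holds while b), c) and d) fail.
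\end{example}

\begin{example}[Nilpotent elements]
In the JB$^*$-algebra $M_3(\C)^+$, the elements $e_{12}$ and $e_{23}$ generate an associative subalgebra, since all products of three of them vanish. They do not operator commute, since $[e_{12},e_{23}]=e_{13}$ is not central.
\end{example}

\begin{example}[Characteristic $3$]
Here Theorem~\ref{thm:reduced} fails even for division algebras, because of the known purely inseparable subfields of degree $9$ in Albert algebras. Let $\F=\F_3(\alpha,\mu)$ with indeterminates $\alpha,\mu$. Let $R$ be the cyclic division algebra of degree $3$ generated by $\F_{27}(\alpha,\mu)$ and an element $u$ with $u^3=\alpha$ that induces the Frobenius map on $\F_{27}$. As $R$ comes from a division algebra over $\F_3(\alpha)$, its nonzero reduced norms have $\mu$-degree divisible by $3$. So $\mu$ is not a reduced norm, and the first Tits construction $E=R\oplus R\oplus R$ is a Jordan division algebra~\cite{Jac68,McC04}. Writing $t$ for the reduced trace and $\#$ for the adjugate of $R$, its product is determined by
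\begin{gather*}
x^\#=\bigl(x_0^\#-x_1x_2,\ \mu^{-1}x_2^\#-x_0x_1,\ \mu x_1^\#-x_2x_0\bigr),\\
x^2=x^\#+t(x_0)\,x-t\bigl((x^\#)_0\bigr)\,(1,0,0).
\end{gather*}
On $L=\F(u)$ we have $t(y)=0$ and $y^\#=y^2$. As $-1=2$, the map $x\mapsto x_0+x_1w+x_2w^{-1}$ identifies $L\oplus L\oplus L$ with the associative algebra $L[w]/(w^3-\mu)$. So $a=(u,0,0)$ and $b=(0,1,0)$ satisfy b). However, $(y,0,0)*(0,z,0)=(0,yz-t(y)z,0)$, which gives
\[D_{a,b}(y,0,0)=\bigl(0,\ \tfrac12[u,y]-t(y)u+t(uy),\ 0\bigr).\]
The centralizer of $u$ in $R$ is $L$, so $[u,R]$ has dimension $6$ and is not contained in $\F+\F u$. Hence $D_{a,b}\ne0$.
\end{example}

\subsection{Estimates for product operators}\label{sec:product}

From now on $A$ is a JB-algebra. The norm of $D_{a,b}$ involves all of $A$, whereas $\gamma(a,b)$ is computed inside $J(a,b)$. The next result shows that they differ by a bounded factor.

\begin{theorem}\label{thm:norm}
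For all $a,b\in A$,
\[\tfrac14\gamma(a,b)\le\norm{D_{a,b}|_{C(a)}}\le\norm{D_{a,b}}\le\tfrac12\gamma(a,b).\]
\end{theorem}
\begin{proof}
Write $D=D_{a,b}$, $\kappa=\kappa(a,b)$ and $W=T_\kappa-8D^2$. The maps $e^{tD}$ are automorphisms and hence isometries, so $\norm D=r(D)$ by Theorem~\ref{thm:sinclair}. By~\eqref{eq:quartic}, $W$ commutes with $T_\kappa$ and $r(W)^2=r(Q_\kappa)\le\norm\kappa^2$. The spectral radius is subadditive on commuting operators, so
\[8\norm D^2=r(T_\kappa-W)\le r(T_\kappa)+r(W)\le2\norm\kappa .\]
This is the upper bound.

For the lower bound, represent $a$ and $b$ on a Hilbert space by Theorem~\ref{thm:SC}. Put $k=ab-ba$ and $d=4\norm{D|_{C(a)}}$, so that $\norm{[k,c]}\le d$ for every contraction $c\in C(a)$. Cover the spectrum of $a$ by finitely many disjoint intervals of length at most $\eta$, with midpoints $\lambda_j$ and spectral projections $p_j$. For any choice of signs, $u=\sum_j\pm p_j$ is a strong limit of contractions in $C(a)$. Hence $\norm{k-uku}=\norm{[k,u]}\le d$. Averaging over all signs gives $\norm{k-\sum_jp_jkp_j}\le d$. Each block
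\[p_jkp_j=[(a-\lambda_j)p_j,\ p_jbp_j]\]
has norm at most $\eta\norm b$, so $\norm k\le d+\eta\norm b$. Now let $\eta\to0$.
\end{proof}

\begin{corollary}\label{cor:powers}
For $a,b\in A$ and $m,n\geq1$ we have $\norm{D_{a^m,b^n}}\le2mn\norm a^{m-1}\norm b^{n-1}\norm{D_{a,b}}$.
\end{corollary}
\begin{proof}
In $B(H)$ the Leibniz rule gives $\gamma(a^m,b^n)\le mn\norm a^{m-1}\norm b^{n-1}\gamma(a,b)$. Apply the upper bound of Theorem~\ref{thm:norm} to $a^m,b^n$ and the lower bound to $a,b$.
\end{proof}

\begin{remark}
Unlike Theorem~\ref{thm:banach}, the lower bound has no analogue for non-self-adjoint elements of JB$^*$-algebras. Let $p\in B(\ell^2)$ be a projection of infinite rank and corank, and let $\eta>0$. Then $1+\eta p$ is a commutator $ab-ba$ by the theorem of Brown and Pearcy~\cite{BP}. Here $\norm{\kappa(a,b)}\ge1$, while $\norm{D_{a,b}}\le\eta/4$.
\end{remark}

\subsection{Estimates for quadratic operators}

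In special algebras the bound on $[Q_a,Q_b]$ will follow from~\eqref{eq:special}. Macdonald's theorem does not transfer inequalities, so the Albert algebra needs its own argument.

\begin{lemma}\label{lem:albert-norm}
For $a,b\in M_3(\OO)_\sa$ we have $\norm{[Q_a,Q_b]}\le8\norm{a*b}\norm{D_{a,b}}$.
\end{lemma}
\begin{proof}
Choose orthogonal primitive idempotents $e_1,e_2,e_3$ that diagonalize $a$. For $j=2,3$, the Peirce component $b_{1j}$ is a real multiple of some $u_j$ in the same Peirce space with $u_j^2=e_1+e_j$. By the coordinatization theorem~\cite{HOS,Jac68} we may choose matrix coordinates in which $e_j=e_{jj}$ and $u_j=e_{1j}+e_{j1}$. The remaining off-diagonal entry of $b$ lies in a copy of $\C$ inside $\OO$. So we may assume that $a,b\in M_3(\C)_\sa$. Write $s=a*b$ and $ab-ba=ih$, where $h$ is Hermitian with trace zero.

We work with the Euclidean norm $|x|^2=\sum|x_{jl}|^2$, which satisfies $\norm x\le|x|\le\sqrt3\norm x$ on $M_3(\OO)_\sa$. There is an orthogonal decomposition $\OO=\C\oplus\C j_1\oplus\C j_2\oplus\C j_3$ in which each $\C\oplus\C j_l$ is a copy of the quaternions $\HH$. It splits $M_3(\OO)_\sa$ into four orthogonal subspaces. Each is invariant under $T_a$ and $T_b$, and each lies together with $a$ and $b$ in a copy of $M_3(\HH)_\sa$. To bound the Euclidean operator norm of $[Q_a,Q_b]$, it therefore suffices to do so on $M_3(\HH)_\sa$.

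For $g\in M_3(\C)_\sa$ and $x\in M_3(\HH)_\sa$ put $\Phi_gx=z+z^*$, where $z=igxs$. Then $[Q_a,Q_b]=\Phi_h$ by~\eqref{eq:special}, and $|\Phi_gx|\le2\norm g\norm s|x|$. For a rank one projection $p\in M_3(\C)$ we claim the better bound
\begin{equation}\label{eq:rankone}
|\Phi_px|\le\sqrt2\,\norm s\,|x|.
\end{equation}
After conjugating by a complex unitary we may take $p=e_{11}$. Let the first row of $x$ be $(\beta,\zeta)\in\R\times\HH^2$. Only the first row of $z=ipxs$ is nonzero, and $|z|^2\le\norm s^2(\beta^2+|\zeta|^2)$. Since $i\beta s_{11}$ is purely imaginary, $|\operatorname{Re}z_{11}|\le\norm s|\zeta|$. So
\[|z+z^*|^2\le2|z|^2+2(\operatorname{Re}z_{11})^2\le2\norm s^2(\beta^2+2|\zeta|^2)\le2\norm s^2|x|^2,\]
which proves~\eqref{eq:rankone}.

Exchanging $a$ and $b$ if necessary, the eigenvalues of $h$ are $\mu+\nu,-\nu,-\mu$ with $0\le\nu\le\mu$. Let $\xi,\xi'$ be orthonormal eigenvectors for the first and the last of these. Applying $D_{a,b}$ to $\xi\xi'^*+\xi'\xi^*$ shows that $2\mu+\nu\le4\norm{D_{a,b}}$. Moreover $h=g+\nu\xi\xi^*$ with $\norm g=\mu$, so the Euclidean operator norm of $[Q_a,Q_b]$ is at most $(2\mu+\sqrt2\nu)\norm s$. Returning to the JB-norm,
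\[\norm{[Q_a,Q_b]}\le\sqrt3\,(2\mu+\sqrt2\nu)\norm s\le2(2\mu+\nu)\norm s\le8\norm s\norm{D_{a,b}}.\]
The middle step holds because $\nu\le\mu$ and $\sqrt6-2<4-2\sqrt3$.
\end{proof}

\begin{theorem}\label{thm:quadratic}
For all $a,b\in A$ we have $\norm{[Q_a,Q_b]}\le8\norm{a*b}\norm{D_{a,b}}$.
\end{theorem}
\begin{proof}
Let $\norm x\le1$. It suffices to bound $\norm{\pi([Q_a,Q_b]x)}$ for each $\pi$ in Theorem~\ref{thm:ASS}. If $\pi$ maps into $B(H)_\sa$, then by~\eqref{eq:special} and Theorem~\ref{thm:norm} this is at most
\[2\norm{\pi(a*b)}\,\gamma(\pi a,\pi b)\le2\norm{a*b}\,\gamma(a,b)\le8\norm{a*b}\norm{D_{a,b}}.\]
If $\pi$ maps onto $M_3(\OO)_\sa$, then it maps the unit ball onto the unit ball. So $\norm{D_{\pi a,\pi b}}\le\norm{D_{a,b}}$, and Lemma~\ref{lem:albert-norm} applies.
\end{proof}

\begin{proposition}
The constants in Theorems~\ref{thm:norm} and~\ref{thm:quadratic} are optimal. So is the constant in Corollary~\ref{cor:powers} when $mn$ is even.
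\end{proposition}
\begin{proof}
For two distinct Pauli matrices $a,b$ we have $\gamma(a,b)=2$ and $D_{a,b}a=-b$, so the constant $\frac12$ is attained.

For the other constants, let $N\ge2$ and $a_0=\operatorname{diag}(1,\dots,N)$. Let $b_0$ be the Hermitian matrix with zero diagonal and entries $i/(j-l)$ for $j\ne l$. Then $k_0=[a_0,b_0]$ has zero diagonal and all other entries equal to $i$, so its eigenvalues are $(N-1)i$ and $-i$. In $M_{2N}(\C)_\sa$ put
\[a=(1+\eta a_0)\oplus(-1+\eta a_0),\qquad b=(1+\eta b_0)\oplus(1+\eta b_0),\qquad x=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
The commutator $[a,b]=\eta^2(k_0\oplus k_0)$ is within $\eta^2N/2$ of a scalar. Hence
\[\norm{D_{a,b}}\le\eta^2N/4,\qquad\gamma(a,b)=\eta^2(N-1).\]
As $\eta\to0$ we have $\norm a,\norm b\to1$ and $a*b=(1\oplus-1)+O(\eta)$. By symmetry we may take $m$ even, and then $[a^m,b^n]=mn\,\eta^2(k_0\oplus-k_0)+O(\eta^3)$. Now~\eqref{eq:special} gives
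\[\norm{[Q_a,Q_b]x}=2\eta^2(N-1)+O(\eta^3),\qquad\norm{D_{a^m,b^n}x}=\tfrac12mn\,\eta^2(N-1)+O(\eta^3).\]
Let $\eta\to0$, and then let $N\to\infty$.
\end{proof}

\subsection{Positive elements}\label{sec:positive}

In~\cite{vdW} the equation $Q_ab^2=Q_ba^2$ is handled with the Fuglede--Putnam--Rosenblum theorem. We instead compare two estimates for $e^{itab}$. Positivity makes it grow at most linearly, while logarithmic convexity, in the manner of Agmon and Nirenberg~\cite{AN}, makes it grow exponentially for a long time.

\begin{theorem}\label{thm:log}
Let $a,b\in A$ with $a$ or $b$ positive, and put $\eps=\norm{Q_ab^2-Q_ba^2}$ and $M=\norm a\norm b$. Then $\norm{D_{a,b}}^2\le\eps\log(1+M^2/\eps)$.
\end{theorem}
\begin{proof}
By symmetry assume $a\ge0$. Represent $a$ and $b$ on a Hilbert space by Theorem~\ref{thm:SC}, and write $\gamma=\gamma(a,b)$. Since $a$ is within $\norm a/2$ of a scalar, $\gamma\le M$. Put $y=iab$ and $S=y+y^*=i(ab-ba)$. Then $\norm S=\gamma$ and $\norm{y^*y-yy^*}=\eps$.

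Comparing power series, for real $t$ we have
\[e^{ty}=1+a^{1/2}f_t(a^{1/2}ba^{1/2})\,a^{1/2}b,\qquad f_t(\lambda)=\frac{e^{it\lambda}-1}{\lambda}.\]
As $|f_t|\le|t|$ on $\R$, it follows that $\norm{e^{ty}}\le1+|t|M$.

Now fix a unit vector $v$, and put $v_t=e^{ty}v$ and $\phi(t)=\log\norm{v_t}^2$. Then $\phi(0)=0$ and $\phi'(t)=\langle Sv_t,v_t\rangle/\norm{v_t}^2$. Using $y^*S+Sy=S^2+(y^*y-yy^*)$ and the Cauchy--Schwarz inequality,
\[\phi''(t)=\frac{\norm{Sv_t}^2\norm{v_t}^2-\langle Sv_t,v_t\rangle^2}{\norm{v_t}^4}+\frac{\langle(y^*y-yy^*)v_t,v_t\rangle}{\norm{v_t}^2}\ge-\eps .\]
Hence $\phi(t)\ge t\langle Sv,v\rangle-\eps t^2/2$ for all real $t$. Taking the supremum over $v$ and over the sign of $t$, we find
\[t\gamma-\tfrac12\eps t^2\le2\log(1+tM)\qquad(t\ge0).\]
If $\eps=0$, letting $t\to\infty$ gives $\gamma=0$. Otherwise the choice $t=\gamma/\eps$ gives
\[\gamma^2\le4\eps\log(1+\gamma M/\eps)\le4\eps\log(1+M^2/\eps).\]
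Finally, $\norm{D_{a,b}}\le\gamma/2$ by Theorem~\ref{thm:norm}.
\end{proof}

\begin{proposition}
For every $0<\eps\le1/8$ there are real symmetric matrices $0\le a,b\le1$ with
\[\norm{Q_ab^2-Q_ba^2}\le\eps\qquad\text{and}\qquad\norm{D_{a,b}}^2\ge\tfrac1{64}\,\eps\,\lfloor\log_8(1/\eps)\rfloor .\]
\end{proposition}
\begin{proof}
Let
\[a_1=\begin{pmatrix}1&0\\0&1/2\end{pmatrix},\qquad b_1=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad w=a_1b_1.\]
Then $w-w^*$ has eigenvalues $\pm i/2$, and $\norm{[w,w^*]}=\sqrt{10}/4<1$. Put $n=\lfloor\log_8(1/\eps)\rfloor$ and $\tau=\sqrt{\eps/n}$, and define
\[a=a_1^{\otimes n},\qquad b=\tau\sum_{j=1}^n(a_1^{-1})^{\otimes(j-1)}\otimes b_1\otimes(a_1^{-1})^{\otimes(n-j)}.\]
Both are positive, $\norm a=1$, and $\norm b^2\le(\tau n2^n)^2\le\eps8^n\le1$. We have $ab=\tau\sum_jw_j$, where $w_j$ is $w$ acting on the $j$th tensor factor. Therefore
\[\norm{Q_ab^2-Q_ba^2}=\tau^2\Bigl\|\sum_j[w_j,w_j^*]\Bigr\|\le\eps,\qquad\gamma(a,b)=\tau\Bigl\|\sum_j(w_j-w_j^*)\Bigr\|=\frac{\tau n}2 .\]
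By Theorem~\ref{thm:norm}, $\norm{D_{a,b}}^2\ge\gamma(a,b)^2/16=\eps n/64$.
\end{proof}

This completes the proof of Theorem B.

\section{Asymptotic commutativity and the sequential product}

In the setting of~\cite{Schwarz}, the group of space-time translations acts on a JB-algebra by automorphisms $\alpha_g$. The conjecture is that if $\norm{[T_{\alpha_g(a)},T_b]}$ decays faster than any power in the space variables, with at most polynomial growth in time, then so does $\norm{[Q_{\alpha_g(a)},Q_b]}$. In fact any rate of decay carries over.

\begin{corollary}
For every automorphism $\alpha$ of a JB-algebra $A$ and all $a,b\in A$,
\[\norm{[Q_{\alpha(a)},Q_b]}\le8\norm a\norm b\,\min\bigl\{\norm{[T_{\alpha(a)},T_b]},\ \norm{\alpha(a)*b}\bigr\}.\]
\end{corollary}
\begin{proof}
Both terms in the minimum are at most $\norm a\norm b$, the first by Theorem~\ref{thm:norm}. Now apply Theorem~\ref{thm:quadratic}.
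\end{proof}

The \Define{sequential product} of $a,b$ in the unit interval of $A$ is $a\mult b:=Q_{\sqrt a}\,b$. By~\cite{vdW}, the single equation $a\mult b=b\mult a$ implies that $a$ and $b$ can be exchanged in front of any third element. This too is stable.

\begin{corollary}
Let $0\le a,b,c\le1$ in a JB-algebra, and let $\eps=\norm{a\mult b-b\mult a}$. Then
\[\norm{a\mult(b\mult c)-b\mult(a\mult c)}\le8\sqrt{\eps\log(1+1/\eps)}.\]
\end{corollary}
\begin{proof}
The left-hand side is $\norm{[Q_{\sqrt a},Q_{\sqrt b}]c}$. Apply Theorems~\ref{thm:quadratic} and~\ref{thm:log} to $\sqrt a$ and $\sqrt b$.
\end{proof}

\end{document}
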